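\documentclass[amsmath,amssymb]{revtex4}

\begin{document}
\title{Brownian oscillator with time-dependent strength: Exact work statistics for trains of delta pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the work done on a classical Brownian oscillator with inertia whose stiffness receives a sequence of delta pulses. Plyukhin found the work distribution for one pulse, during which the bath has no time to act. For any number of pulses and any memory kernel, we express the moment-generating function as a determinant of equilibrium correlation functions. The formula also covers continuous cyclic protocols, and it shows that every time-symmetric protocol is statistically equivalent to a set of independent single pulses. For a periodic train and Markovian friction, the determinant is evaluated in elementary functions for every number of pulses, intensity, period, and friction coefficient. For long trains we derive the large-deviation function of the work, for baths with memory and on both sides of the parametric instability. In the Markovian case it has linear tails, is strictly convex, or has a plateau at the Lyapunov exponent. The boundaries between the three regimes are found exactly.
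\end{abstract}

\maketitle

\section{Introduction}

A particle in a harmonic trap of variable stiffness $k(t)$ is a basic model of non-Gaussian work fluctuations. Its equation of motion is linear, but the work
\begin{eqnarray}
W=\frac12\int \dot k(t)\,q^2(t)\,dt
\label{Wdef}
\end{eqnarray}
is quadratic in the trajectory, and its distribution is rarely available in explicit form.

Most exact results concern overdamped motion with white noise. There the tails of the distribution are known~\cite{NE}, and the moment-generating function follows from a Riccati equation~\cite{Speck}, which can be solved for special protocols~\cite{Ryabov,Kwon}. For piecewise constant stiffness, Chvosta {\it et al.}~\cite{Chvosta} showed that the generating function is the inverse square root of a recursively defined polynomial, whose roots are constrained by fluctuation theorems. With inertia, Kwon, Noh, and Park~\cite{Kwon} obtained a matrix Riccati equation, which they solved analytically for a sudden quench and numerically for linear ramps. Without a bath, a cyclically driven oscillator has a work distribution of Bessel type~\cite{DL,Ford}. Closed quadratic systems with many modes can be treated through the evolution matrix of all their degrees of freedom~\cite{NM}.

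For the generalized Langevin equation, which includes both inertia and memory, Plyukhin~\cite{P1} solved the protocol $k(t)=k_0+a\,\delta(t)$. The pulse leaves the coordinate $q$ unchanged, changes the velocity $v$ by $-aq/m$, and does the work
\begin{eqnarray}
W=\frac{a^2}{2m}\,q^2-a\,q\,v ,
\label{W1}
\end{eqnarray}
where $q$ and $v$ are taken just before the pulse. Let $w=W/T$, $\omega_0^2=k_0/m$, and $\alpha=a/(m\omega_0)$, with the temperature $T$ in energy units. For an equilibrium initial state, the generating function $M(\lambda)=\langle e^{\lambda w}\rangle$ and the density of $w$ are~\cite{P1}
\begin{eqnarray}
M(\lambda)=\frac{1}{\sqrt{1-\alpha^2\lambda(1+\lambda)}},\qquad
f(w)=\frac{e^{w/2}}{\pi|\alpha|}\,K_0\!\left(|w|\sqrt{\frac1{\alpha^2}+\frac14}\right).
\label{single}
\end{eqnarray}
These expressions contain no information about friction, because the protocol has zero duration. A later paper~\cite{P2} evaluates the mean work and tests the Jarzynski equality~\cite{Jar} for one rectangular pulse of finite duration.

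Here we extend Eq.~(\ref{single}) to protocols of arbitrary duration, and in particular to
\begin{eqnarray}
k(t)=k_0+\sum_{j=1}^N a_j\,\delta(t-t_j),\qquad 0\le t_1<\dots<t_N .
\label{protocol}
\end{eqnarray}
Each pulse now acts on a nonequilibrium state prepared by the earlier ones, and a periodic train can make the oscillator parametrically unstable~\cite{ZJH}. Our main results are a closed form of $M(\lambda)$ for a periodic train of any length, Eq.~(\ref{closed}), and the large-deviation function for long trains, Eqs.~(\ref{mu})--(\ref{regimes}).

The analysis of long trains uses ideas from the theory of Gaussian quadratic forms, where isolated eigenvalues are known to produce linear parts of rate functions~\cite{BGR,BD}. Zamparo and Semeraro~\cite{ZS} proved a general large-deviation principle for quadratic functionals of stable Gauss--Markov chains, a class that includes our Markovian model below the instability. Flat parts of rate functions are known for estimators of explosive autoregressive processes~\cite{Bercu}. The treatment below requires neither the Markov property nor stability, and in the Markovian case it gives all thresholds explicitly.

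\section{Work}

This section states the results, which are derived in Secs.~III--VII. The oscillator obeys the generalized Langevin equation~\cite{Zwanzig}
\begin{eqnarray}
m\ddot q=-k(t)\,q-m\int_0^t K(t-t')\,\dot q(t')\,dt'+\xi(t),\qquad
\langle\xi(t)\xi(t')\rangle=mT\,K(|t-t'|).
\label{gle}
\end{eqnarray}
The noise is Gaussian with zero mean. It is independent of $q(0^-)$ and $v(0^-)$, which have the canonical distribution for the stiffness $k_0$. From now on we set $m=k_0=T=1$. Time is then measured in units of $1/\omega_0$, and the pulses have the intensities $\alpha_j=a_j/(m\omega_0)$.

The bath enters through three relaxation functions of the undriven oscillator,
\begin{eqnarray}
\tilde G(s)=\frac{1}{s^2+s\tilde K(s)+1},\qquad R(t)=\dot G(t),\qquad S(t)=1-\int_0^t G(t')\,dt',
\label{relax}
\end{eqnarray}
where the tilde denotes the Laplace transform. For negative times, $G$ is continued as an odd function and $S,R$ as even functions.

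\subsection{Arbitrary protocol}

Let $\mathsf S,\mathsf G,\mathsf R$ be the $N\times N$ matrices with entries $S(t_j-t_k)$, $G(t_j-t_k)$, $R(t_j-t_k)$. Let $\mathsf L$ be the strictly lower triangular part of $\mathsf G$, and let $\mathsf A={\rm diag}(\alpha_j)$. For any kernel and any protocol (\ref{protocol}),
\begin{eqnarray}
M^{-2}(\lambda)=\det\begin{pmatrix}
1+\mathsf A\mathsf G_\lambda & \lambda\,\mathsf A\mathsf S\\
(1+\lambda)\,\mathsf A\mathsf R & 1+\mathsf A\mathsf G_\lambda^{T}
\end{pmatrix},\qquad
\mathsf G_\lambda=(1+\lambda)\,\mathsf L-\lambda\,\mathsf L^T .
\label{det}
\end{eqnarray}
This holds when ${\rm Re}\,\lambda$ lies in the largest interval around $0$ that is free of zeros of the determinant. Equation (\ref{det}) also holds, as a Fredholm determinant, for $k(t)=1+a(t)$ with any bounded, piecewise smooth $a(t)$ that vanishes outside an interval $[0,t_s]$. In that case $\mathsf A$ is multiplication by $a(t)$, and the other matrices become integral operators on that interval.

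If the protocol is symmetric under reflection about its midpoint, the determinant factorizes:
\begin{eqnarray}
M(\lambda)=\prod_j\frac{1}{\sqrt{1-\beta_j^2\,\lambda(1+\lambda)}},\qquad \beta_1\ge\beta_2\ge\dots\ge0 .
\label{product}
\end{eqnarray}
For $N$ pulses there are $N$ factors. The work is therefore distributed as a sum of independent single-pulse works (\ref{single}) with effective intensities $\beta_j$, although the works done by the actual pulses are correlated. Its density is a single real integral,
\begin{eqnarray}
f(w)=\frac{e^{w/2}}{\pi}\int_0^\infty M\!\left(-\tfrac12+i\nu\right)\cos(\nu w)\,d\nu .
\label{density}
\end{eqnarray}

\subsection{Periodic train}

Let $t_j=(j-1)\tau$ and $\alpha_j=\alpha\ne0$. This protocol is symmetric, so $M$ depends on $\lambda$ only through
\begin{eqnarray}
z=\alpha^2\lambda(1+\lambda).
\end{eqnarray}
Consider first Markovian friction, $\tilde K(s)=\gamma>0$. Put $\omega_1=\sqrt{1-\gamma^2/4}$, which is imaginary for $\gamma>2$, and define the real parameters
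\begin{eqnarray}
h=\frac{\gamma\tau}{2},\qquad
\sinh\eta=\frac{\gamma}{2}\left|\frac{\sin\omega_1\tau}{\omega_1}\right|,\qquad
c=\cos\omega_1\tau-\frac{\alpha}{2}\,\frac{\sin\omega_1\tau}{\omega_1},\qquad
b=\cosh^2h-\cosh^2\eta .
\label{par}
\end{eqnarray}
One always has $\eta<h$, so $b>0$. Let $X_\pm=\cosh^2u_\pm$ be the roots of
\begin{eqnarray}
X^2-(\cosh^2h+c^2-b\,z)\,X+c^2\cosh^2h=0 .
\label{quad}
\end{eqnarray}
Then, for every $N$,
\begin{eqnarray}
M^{-2}(\lambda)=e^{-2Nh}\left[\,z+\rho_+\,\varphi_N(u_+)+\rho_-\,\varphi_N(u_-)\right],
\label{closed}
\end{eqnarray}
where
\begin{eqnarray}
\rho_\pm&=&\pm\,\frac{(1-z)X_\pm-c^2}{X_+-X_-},\label{rho}\\
\varphi_N(u)&=&\frac{\left[e^{2h}\sinh Nu-\sinh(N-2)u\right]\left[\sinh(N+2)u-e^{-2h}\sinh Nu\right]}{\sinh^22u}.
\label{phi}
\end{eqnarray}
The singularities of Eq.~(\ref{closed}) at vanishing denominators are removable. For $N=1$ it reduces to $1-z$, which is Eq.~(\ref{single}). With $z=-\alpha^2(\frac14+\nu^2)$, Eqs.~(\ref{density}) and (\ref{closed}) give the distribution over the whole range of $w$. The logarithmic divergence of the single-pulse density at $w=0$ disappears for $N\ge2$, when $f$ has $N-2$ continuous derivatives.

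\subsection{Long train}

We return to a general kernel. Write $\hat S(\theta)=\sum_{n=-\infty}^{\infty}S(n\tau)e^{in\theta}$, define $\hat G$ and $\hat R$ in the same way, and let
\begin{eqnarray}
P(\theta)=\hat S\hat R-|\hat G|^2,\qquad D(\zeta)=1+\alpha\sum_{n\ge1}G(n\tau)\,\zeta^n .
\label{PD}
\end{eqnarray}
We make two assumptions about the bath: the three Fourier series converge absolutely, and $P(\theta)>0$ for all $\theta$. Since $P$ is the determinant of the spectral density matrix of the sampled equilibrium coordinate and velocity, the second assumption says that this matrix is nondegenerate. Both assumptions hold for Markovian friction. We call the train stable if $D$ has no zeros in the disk $|\zeta|\le1$.

As $N\to\infty$, the largest effective intensity $\beta_1$ has a limit $\beta_*>0$, which is finite if and only if the train is stable. Define $\lambda_*\ge0$ by $\lambda_*(1+\lambda_*)=1/\beta_*^2$. For $-1-\lambda_*<\lambda<\lambda_*$,
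\begin{eqnarray}
\mu(\lambda)\equiv\lim_{N\to\infty}\frac{\ln M(\lambda)}{N}
=-\frac1{4\pi}\int_{-\pi}^{\pi}\ln\left[\,|D(e^{i\theta})|^2-z\,P(\theta)\right]d\theta .
\label{mu}
\end{eqnarray}
For every real value $\sigma$ of the work per pulse, the density satisfies
\begin{eqnarray}
\lim_{N\to\infty}\frac{\ln f(N\sigma)}{N}=-I(\sigma),\qquad
I(\sigma)=\sup_{-1-\lambda_*<\lambda<\lambda_*}\left[\lambda\sigma-\mu(\lambda)\right].
\label{ldp}
\end{eqnarray}
The rate function obeys $I(-\sigma)=I(\sigma)+\sigma$. It is strictly convex for $|\sigma|<\sigma_c=\mu'(\lambda_*^-)$ and linear beyond $\pm\sigma_c$.

Suppose that $D$ has zeros $\zeta_k$ inside the unit circle and none on it. Then $\lambda_*=0$, $\sigma_c$ is finite, and the rate function has a plateau,
\begin{eqnarray}
I(\sigma)=\ell\equiv\sum_k\ln\frac1{|\zeta_k|}\qquad\mbox{for }\sigma\ge\sigma_c .
\label{plateau}
\end{eqnarray}
The response of the driven oscillator contains terms that grow as $\zeta_k^{-n}$, so $\ell$ is the sum of the positive Lyapunov exponents per period.

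For Markovian friction everything is explicit. With $X_+$ the larger root of Eq.~(\ref{quad}) and $u_+>0$, the strictly convex part of $I$ is given parametrically by
\begin{eqnarray}
\mu=h-u_+,\qquad
\sigma=\frac{\alpha^2b\,(1+2\lambda)\coth u_+}{2\,(X_+-X_-)},\qquad I=\lambda\sigma-\mu .
\label{muM}
\end{eqnarray}
The threshold $z_*=\alpha^2\lambda_*(1+\lambda_*)$ is
\begin{eqnarray}
z_*=\begin{cases}
1-c^2/\cosh^2\eta, & |c|<\cosh^2\eta/\cosh h,\\
(\cosh h-|c|)^2/b, & \cosh^2\eta/\cosh h\le|c|\le\cosh h,\\
0, & |c|>\cosh h .
\end{cases}
\label{regimes}
\end{eqnarray}
In the first regime $\sigma_c$ is given by Eq.~(\ref{muM}) at $u_+=\eta$, and $I(\sigma)=\lambda_*\sigma-h+\eta$ for $\sigma\ge\sigma_c$. In the second regime $\sigma_c=\infty$ and there are no linear tails. The third regime is the parametric resonance, with a plateau at $\ell={\rm arccosh}\,|c|-h$. If $\eta\neq0$, all three regimes are reached by varying $\alpha$ alone.

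\section{Preliminaries}

Let $x(t)$ be the solution of Eq.~(\ref{gle}) with $k(t)=1$, for the same noise and initial data, and let $y(t)=\dot x(t)$. This is the stationary Gaussian equilibrium process, with the correlations~\cite{Zwanzig,P1}
\begin{eqnarray}
\langle x(t)x(t')\rangle=S(t-t'),\qquad
\langle x(t)y(t')\rangle=G(t-t'),\qquad
\langle y(t)y(t')\rangle=R(t-t').
\label{corr}
\end{eqnarray}
Pulse $j$ delivers the impulse $p_j=-\alpha_jq(t_j)$. By Eq.~(\ref{W1}) it does the work $p_jv(t_j^-)+p_j^2/2$. Since Eq.~(\ref{gle}) is linear,
\begin{eqnarray}
q(t)=x(t)+\sum_{t_j<t}G(t-t_j)\,p_j,\qquad v(t)=y(t)+\sum_{t_j<t}R(t-t_j)\,p_j .
\label{super}
\end{eqnarray}
Collect the values at the times $t_j$ into vectors $x,y,p$. The first relation gives $p=-\mathsf A(x+\mathsf Lp)$. The second, together with $R(0)=1$, gives the total work. Thus
\begin{eqnarray}
w=p^Ty+\tfrac12\,p^T\mathsf R\,p,\qquad p=-\mathsf Bx,\qquad \mathsf B=(1+\mathsf A\mathsf L)^{-1}\mathsf A .
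\label{micro}
\end{eqnarray}
The inverse exists because $\mathsf A\mathsf L$ is strictly triangular. Equation (\ref{micro}) is the many-pulse form of Eq.~(\ref{W1}), and it holds for each trajectory.

For a protocol $k=1+a(t)$, integration by parts in Eq.~(\ref{Wdef}) gives $w=\int p\,v\,dt$ with the force $p=-aq$. The sums in Eq.~(\ref{super}) become integrals, and Eq.~(\ref{micro}) follows again with scalar products in $L^2(0,t_s)$. The operator $\mathsf B$ is bounded because $\mathsf A\mathsf L$ is a Volterra operator.

\section{Determinant}

By Eqs.~(\ref{corr}) and (\ref{micro}), $2w$ is a quadratic form with matrix $Q$ in the Gaussian vector $(x,y)$ with covariance $\Gamma$, where
\begin{eqnarray}
Q=\begin{pmatrix}\mathsf B^T\mathsf R\mathsf B&-\mathsf B^T\\-\mathsf B&0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\mathsf S&\mathsf G\\-\mathsf G&\mathsf R\end{pmatrix}.
\label{QG}
\end{eqnarray}
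Following Kac and Siegert~\cite{KS}, we write $(x,y)=\Gamma^{1/2}g$ with a standard normal vector $g$ and diagonalize the form. This gives
\begin{eqnarray}
M^{-2}(\lambda)=\det(1-\lambda Q\Gamma)=\prod_k(1-\lambda\chi_k),
\label{KS}
\end{eqnarray}
where the $\chi_k$ are the eigenvalues of the symmetric matrix $\Gamma^{1/2}Q\Gamma^{1/2}$.

To remove the inverse contained in $\mathsf B$, note that $(1+\mathsf A\mathsf L)\mathsf B=(1+\mathsf A\mathsf L^T)\mathsf B^T=\mathsf A$. Therefore
\begin{eqnarray}
UQ=-\begin{pmatrix}0&\mathsf A\\ \mathsf A&0\end{pmatrix}\qquad\mbox{for}\qquad
U=\begin{pmatrix}1+\mathsf A\mathsf L^T&\mathsf A\mathsf R\\0&1+\mathsf A\mathsf L\end{pmatrix}.
\end{eqnarray}
Using $\mathsf G=\mathsf L-\mathsf L^T$, we obtain
\begin{eqnarray}
U(1-\lambda Q\Gamma)=\begin{pmatrix}1+\mathsf A\mathsf G_\lambda^T&(1+\lambda)\mathsf A\mathsf R\\ \lambda\mathsf A\mathsf S&1+\mathsf A\mathsf G_\lambda\end{pmatrix}.
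\end{eqnarray}
Since $\det U=1$, interchanging the block rows and the block columns proves Eq.~(\ref{det}).

The same steps apply to $k=1+a(t)$. The operator $Q$ is bounded, and $\Gamma$ is of trace class because it is a continuous covariance on a finite interval. Hence Eq.~(\ref{KS}) holds with $\sum|\chi_k|<\infty$. The relation $G(t)=\int_0^tR\,dt'$ expresses $\mathsf L$ as a product of two Hilbert--Schmidt operators, so $\mathsf L$ is also of trace class. Thus $U-1$ is of trace class and has no nonzero eigenvalues, which again gives $\det U=1$~\cite{Simon}.

Now let the protocol be symmetric. Time reflection leaves $\mathsf A,\mathsf S,\mathsf R$ unchanged and turns $\mathsf G_\lambda$ into $\mathsf G_\lambda^T=\mathsf G_{-1-\lambda}$. The scalar factors of the off-diagonal blocks enter the determinant (\ref{det}) only through their product $\lambda(1+\lambda)$. The determinant is therefore invariant under $\lambda\to-1-\lambda$, in agreement with the Crooks relation~\cite{Crooks}.

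Its zeros $1/\chi_k$ are real. To locate them, write $y=\mathsf Yg$, so that $\mathsf Y\mathsf Y^T=\mathsf R$. Equation (\ref{micro}) gives
\begin{eqnarray}
2w+|g|^2=|g+\mathsf Y^Tp|^2\ge0
\end{eqnarray}
as an identity between quadratic forms in $g$. Hence $\chi_k\ge-1$, and there are no zeros in $(-1,0)$. At $\lambda=0$ and $\lambda=-1$ the determinant equals one. The zeros thus form pairs $\lambda_j>0$ and $-1-\lambda_j$, and each pair contributes
\begin{eqnarray}
\left(1-\frac{\lambda}{\lambda_j}\right)\left(1+\frac{\lambda}{1+\lambda_j}\right)=1-\beta_j^2\lambda(1+\lambda),\qquad
\beta_j^{-2}=\lambda_j(1+\lambda_j).
\label{pair}
\end{eqnarray}
For $N$ pulses there are at most $N$ pairs, and we set any remaining $\beta_j$ to zero. This proves Eq.~(\ref{product}). The function $M(-\frac12+i\nu)$ is the Fourier transform of $e^{-w/2}f(w)$ and is even in $\nu$, which gives Eq.~(\ref{density}).

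For a periodic train, grouping the two rows and the two columns that belong to each pulse turns the matrix (\ref{det}) into a block Toeplitz matrix. The Fourier series of its $2\times2$ blocks is
\begin{eqnarray}
\Phi(\theta)=\begin{pmatrix}(1+\lambda)D-\lambda\bar D&\lambda\alpha\hat S\\(1+\lambda)\alpha\hat R&(1+\lambda)\bar D-\lambda D\end{pmatrix},
\end{eqnarray}
where $D=D(e^{i\theta})$ and the bar denotes complex conjugation. We have $|(1+\lambda)D-\lambda\bar D|^2=|D|^2+\lambda(1+\lambda)|D-\bar D|^2$ and $D-\bar D=\alpha\hat G$. Consequently,
\begin{eqnarray}
\det\Phi=|D|^2-z\,P .
\label{symbol}
\end{eqnarray}

If $P>0$, the matrix $\Gamma$ is positive definite. The leading coefficient of the polynomial (\ref{KS}) is then $\det Q\det\Gamma=(-\alpha^2)^N\det\Gamma\neq0$, so all $N$ intensities $\beta_j$ are positive. The integrand in Eq.~(\ref{density}) therefore decays as $\nu^{-N}$, which proves the smoothness of $f$ stated in Sec.~II.

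\section{Markovian bath}

In this section $S,G,R$ denote the values of the relaxation functions at $t=\tau$, and $d=e^{-2h}$. For $\tilde K=\gamma$,
\begin{eqnarray}
G=e^{-h}\,\frac{\sin\omega_1\tau}{\omega_1},\qquad S+R=2e^{-h}\cos\omega_1\tau,\qquad S-R=\gamma G,\qquad SR+G^2=d .
\end{eqnarray}
In terms of the parameters (\ref{par}), this means
\begin{eqnarray}
S+R-\alpha G=2c\,e^{-h},\qquad S^2+R^2+2G^2=2d\cosh2\eta .
\label{traces}
\end{eqnarray}
The inequality $\eta<h$ follows from $\sinh\eta\le h$ when $\omega_1$ is real. For imaginary $\omega_1$ it follows from $|\omega_1|<\gamma/2$ and the monotonicity of $\sinh x/x$. We introduce the matrices
\begin{eqnarray}
E=\begin{pmatrix}S&G\\-G&R\end{pmatrix},\qquad
E'=\begin{pmatrix}R&G\\-G&S\end{pmatrix},\qquad
V=\alpha\begin{pmatrix}0&\lambda\\1+\lambda&0\end{pmatrix},
\end{eqnarray}
which satisfy $\det E=\det E'=d$ and $V^2=z$. The matrix $E$ propagates the mean coordinate and velocity over one period of undriven motion, and $E'$ is $E^T$ with the two indices relabeled. Replacing $\tau$ by $n\tau$ therefore turns them into $E^n$ and $E'^{\,n}$.

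We first reduce the determinant to a recurrence. The $(j,k)$ block of the matrix (\ref{det}) is $1+V$ for $j=k$, $E^{j-k}V$ for $j>k$, and $VE'^{\,k-j}$ for $j<k$. Let $\mathcal E$ have the blocks $E$ just below the diagonal, and let $\mathcal E'$ have the blocks $E'$ just above it. The matrix is then $1-V+(1-\mathcal E)^{-1}V+V(1-\mathcal E')^{-1}$. Multiplying it by $1-\mathcal E$ on the left and by $1-\mathcal E'$ on the right preserves the determinant and gives
\begin{eqnarray}
1+V+\mathcal E(1-V)\mathcal E'-\mathcal E-\mathcal E' .
\label{tri}
\end{eqnarray}
This matrix is block tridiagonal. Its first diagonal block is $1+V$, and the others are equal to
\begin{eqnarray}
H=1+V+E(1-V)E' .
\end{eqnarray}
Block elimination gives $M^{-2}=\prod_{j=1}^N\det\Pi_j$, with $\Pi_1=1+V$ and $\Pi_{j+1}=H-E\,\Pi_j^{-1}E'$. The pivots are invertible for small $\lambda$, which suffices for a polynomial identity. Define $Y_0=1$ and $Y_j=E'^{-1}\Pi_jY_{j-1}$. Then
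\begin{eqnarray}
M^{-2}=e^{-2Nh}F_N,\qquad F_j=\det Y_j,\qquad E'Y_{j+1}=HY_j-EY_{j-1}.
\label{rec}
\end{eqnarray}
We use this recurrence to define $Y_j$ and $F_j$ for negative $j$ as well.

Next we find the characteristic roots. Let $\zeta=e^{i\theta}$. The sum over $n$ in $D$ is the upper right entry of $(1-\zeta E)^{-1}$. The spectral density matrix is
\begin{eqnarray}
(1-\zeta E)^{-1}+(1-\bar\zeta E^T)^{-1}-1=(1-\zeta E)^{-1}(1-EE^T)(1-\bar\zeta E^T)^{-1}.
\end{eqnarray}
Equation (\ref{traces}) gives $\det(1-EE^T)=1-2d\cosh2\eta+d^2=4db$. Therefore
\begin{eqnarray}
D=\frac{1-2c\,e^{-h}\zeta+d\,\zeta^2}{\det(1-\zeta E)},\qquad P=\frac{4d\,b}{|\det(1-\zeta E)|^2}>0 .
\label{DPM}
\end{eqnarray}
The algebra that led to Eq.~(\ref{tri}) also gives $H-\zeta E-\zeta^{-1}E'=(1-\zeta E)\,\Phi\,(1-\zeta^{-1}E')$. By Eqs.~(\ref{symbol}) and (\ref{DPM}),
\begin{eqnarray}
\det(H-\zeta E-\zeta^{-1}E')&=&4d\left[\cos^2\theta-2c\cosh h\cos\theta+c^2+\sinh^2h-bz\right]\nonumber\\
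&=&4d\left[\cos\theta-\cosh(u_++u_-)\right]\left[\cos\theta-\cosh(u_+-u_-)\right].
\label{char}
\end{eqnarray}
The second line follows from Eq.~(\ref{quad}) if we choose $\cosh u_+\cosh u_-=c\cosh h$. This choice does not affect $\varphi_N(u)$, which depends only on $\cosh^2u$.

The four characteristic roots are thus $e^{\pm u_+\pm u_-}$. For generic parameters they are distinct, and $Y_j$ is a sum of their $j$th powers multiplied by matrices of rank at most one. The determinant of such a sum contains only products of two different roots. Hence $F_j$ is a linear combination of the five sequences
\begin{eqnarray}
1,\qquad e^{\pm2ju_+},\qquad e^{\pm2ju_-}.
\end{eqnarray}
The square bracket in Eq.~(\ref{closed}), with $N=j$, is a combination of the same five sequences. It is therefore enough to show that the two agree at five consecutive values of $j$. We use $j=0,\pm1,\pm2$.

Put $C=E(1-V)E'(1-V)$. Its adjugate is ${\rm adj}\,C=d^2(1+V)E'^{-1}(1+V)E^{-1}$. The recurrence and the identity $(1+V)(1-V)=1-z$ give
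\begin{eqnarray}
E'Y_1=1+V,\qquad Y_{-1}=(1-V)E',\qquad
E'Y_2=(d^{-2}\,{\rm adj}\,C-z)\,E,\qquad EY_{-2}=(C-z)\,E' .
\end{eqnarray}
Clearly $\det C=d^2(1-z)^2$. Direct multiplication yields
\begin{eqnarray}
&&{\rm tr}\,(EE')=2(SR-G^2),\qquad {\rm tr}\,[(EE'+E'E)V]=2\alpha G(S+R),\nonumber\\
&&{\rm tr}\,(EVE'V)=\alpha^2G^2+z\,(S^2+R^2+2G^2).
\end{eqnarray}
Combining these traces and using Eq.~(\ref{traces}), we find
\begin{eqnarray}
{\rm tr}\,C=(S+R-\alpha G)^2-(1-z)(S^2+R^2+2G^2)=2d\left[2c^2-(1-z)\cosh2\eta\right].
\end{eqnarray}
The five required values are then
\begin{eqnarray}
&&F_0=1,\qquad F_{\pm1}=e^{\pm2h}(1-z),\nonumber\\
&&F_{\pm2}=e^{\pm4h}(1-z)^2+z^2-2z\,e^{\pm2h}\left[2c^2-(1-z)\cosh2\eta\right].
\label{five}
\end{eqnarray}
On the other hand, Eq.~(\ref{phi}) gives
\begin{eqnarray}
\varphi_0=1,\qquad \varphi_{\pm1}=e^{\pm2h}+1-\frac{\cosh^2h}{\cosh^2u},\qquad \varphi_{\pm2}=2e^{\pm2h}\cosh2u-1 ,
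\end{eqnarray}
and Eqs.~(\ref{quad}) and (\ref{rho}) give
\begin{eqnarray}
&&\sum_\pm\rho_\pm=1-z,\qquad \sum_\pm\frac{\rho_\pm}{X_\pm}=\frac1{\cosh^2h},\nonumber\\
&&\sum_\pm\rho_\pm\cosh2u_\pm=(1-z)^2\cosh2h+z(1-z)\cosh2\eta-2zc^2 .
\end{eqnarray}
Substituting these into $z+\sum_\pm\rho_\pm\varphi_j(u_\pm)$ reproduces all five values (\ref{five}). This proves Eq.~(\ref{closed}) for generic parameters, and by continuity for all of them.

\section{Large deviations}

We now prove Eqs.~(\ref{mu})--(\ref{plateau}) for a general kernel under the two assumptions of Sec.~II. We use Szeg\H{o}'s theorem in the following form~\cite{MT}. Let $\mathcal T_N$ be Hermitian block Toeplitz matrices with $N$ block rows and a continuous symbol $\hat{\mathcal T}(\theta)$. Then, for every continuous function $F$,
\begin{eqnarray}
\frac1N\,{\rm tr}\,F(\mathcal T_N)\to\frac1{2\pi}\int_{-\pi}^{\pi}{\rm tr}\,F(\hat{\mathcal T}(\theta))\,d\theta .
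\label{szego}
\end{eqnarray}

First let $-1<\lambda<0$. Interchanging the block columns in Eq.~(\ref{det}) gives the real symmetric matrix
\begin{eqnarray}
\mathcal T_N=\begin{pmatrix}\lambda\alpha\mathsf S&1+\alpha\mathsf G_\lambda\\1+\alpha\mathsf G_\lambda^T&(1+\lambda)\alpha\mathsf R\end{pmatrix},
\end{eqnarray}
which is block Toeplitz after regrouping. Changing the sign of its first block row preserves the singular values. It produces a matrix whose symmetric part is $\alpha\,{\rm diag}(-\lambda\mathsf S,(1+\lambda)\mathsf R)$. This part is definite uniformly in $N$, because $P>0$ implies $\hat S,\hat R>0$.

The eigenvalues of $\mathcal T_N$, and likewise those of its symbol, therefore stay away from zero whether or not the train is stable. We may take $F=\ln|\cdot|$ in Eq.~(\ref{szego}). Together with Eq.~(\ref{symbol}), this proves Eq.~(\ref{mu}) for $-1<\lambda<0$.

To go beyond this interval, we shift to its midpoint. Equation (\ref{product}) gives
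\begin{eqnarray}
\frac{M(-\frac12+\nu)}{M(-\frac12)}=\prod_{j=1}^N\frac1{\sqrt{1-\nu^2\kappa_j^2}},\qquad
\kappa_j=\frac{2\beta_j}{\sqrt{4+\beta_j^2}} .
\label{kappa}
\end{eqnarray}
The $\kappa_j$ lie in $[0,2]$ even when the $\beta_j$ grow with $N$. Let $\beta(\theta)=|\alpha|\sqrt{P}/|D|$, and define $\kappa(\theta)$ from $\beta(\theta)$ in the same way. What we have just proved implies that for $|\nu|<1/2$,
\begin{eqnarray}
-\frac1{2N}\sum_j\ln(1-\nu^2\kappa_j^2)\to\psi(\nu)\equiv-\frac1{4\pi}\int_{-\pi}^{\pi}\ln\left[1-\nu^2\kappa^2(\theta)\right]d\theta .
\label{psi}
\end{eqnarray}
The Taylor coefficients in $\nu$ fix all even moments of any limiting distribution of the $\kappa_j$, and these moments determine a distribution on $[0,2]$. Hence the empirical distribution of the $\kappa_j$ converges to the distribution of $\kappa(\theta)$ with uniform $\theta$. In particular, $\kappa_2$ stays away from zero, and
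\begin{eqnarray}
\liminf_{N\to\infty}\beta_1\ge\max_\theta\beta(\theta).
\label{edge}
\end{eqnarray}

We can now determine the limit of $\beta_1$. If $D$ vanishes on the unit circle, Eq.~(\ref{edge}) gives $\beta_1\to\infty$. If $D$ has zeros inside the circle and none on it, Eq.~(\ref{mu}) and Jensen's formula give $\mu(0^-)=-\ell<0$. A bounded subsequence of $\beta_1$ would instead give $\mu(0^-)=0$ by Eq.~(\ref{product}), so again $\beta_1\to\infty$. For a stable train, the Appendix shows that $\beta_1$ has a finite limit.

In every case $1/\kappa_1$ converges to $\nu_*=\lambda_*+\frac12$. The convergence of the empirical distribution then extends Eq.~(\ref{psi}) to $|\nu|<\nu_*$. This proves Eq.~(\ref{mu}) in its full range.

It remains to pass from the generating function to the density. By Eq.~(\ref{kappa}),
\begin{eqnarray}
f(w)=M(-\tfrac12)\,e^{w/2}f_Z(w),\qquad Z=\sum_{j=1}^N\kappa_j\,g_j\,g_j' ,
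\label{tilt}
\end{eqnarray}
where the $g_j,g_j'$ are independent standard normal variables and $f_Z$ is the density of $Z$. Define
\begin{eqnarray}
J(\sigma)=\sup_{|\nu|<\nu_*}[\nu\sigma-\psi(\nu)].
\end{eqnarray}
The function $\psi$ is even, smooth, and strictly convex. Thus $J$ is even, continuous, and strictly increasing for $\sigma>0$, and it has the constant slope $\nu_*$ beyond $\sigma_c=\psi'(\nu_*^-)$. We claim that
\begin{eqnarray}
\frac1N\ln{\rm Prob}\,(Z\ge N\sigma)\to-J(\sigma)\qquad\mbox{for }\sigma>0 .
\label{tail}
\end{eqnarray}

The upper bound is Chernoff's inequality. For the lower bound with $\sigma<\sigma_c$, choose $\nu<\nu_*$ with $\psi'(\nu)$ slightly larger than $\sigma$, and reweight the distribution by $e^{\nu Z}$. In the reweighted distribution the mean of $Z/N$ tends to $\psi'(\nu)$ and its variance is $O(1/N)$. Undoing the reweighting gives the lower bound $-J(\psi'(\nu))$, which tends to $-J(\sigma)$ as $\psi'(\nu)\to\sigma$.

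For $\sigma\ge\sigma_c$ we separate the largest mode, as is usual for Gaussian quadratic forms~\cite{BGR,BD}. Write $Z=\kappa_1g_1g_1'+Z'$. The preceding argument applies to $Z'$ with the same $\psi$. For $0<\sigma'<\sigma_c$, independence gives
\begin{eqnarray}
{\rm Prob}\,(Z\ge N\sigma)\ge{\rm Prob}\,(Z'\ge N\sigma')\;{\rm Prob}\,[\kappa_1g_1g_1'\ge N(\sigma-\sigma')].
\end{eqnarray}
The product $g_1g_1'$ has the density $K_0(|x|)/\pi$, so the last factor is $\exp[-N\nu_*(\sigma-\sigma')+o(N)]$. Letting $\sigma'\to\sigma_c$ completes the proof of Eq.~(\ref{tail}).

For fixed $g_j$, the variable $Z$ is a centered Gaussian. Its density $f_Z$ is therefore even and decreases with $|w|$, and for $0<\epsilon<\sigma$,
\begin{eqnarray}
{\rm Prob}\,[N\sigma\le Z<N(\sigma+\epsilon)]\le N\epsilon\,f_Z(N\sigma)\le{\rm Prob}\,[Z\ge N(\sigma-\epsilon)] .
\end{eqnarray}
Equation (\ref{tail}) and the properties of $J$ now give $N^{-1}\ln f_Z(N\sigma)\to-J(\sigma)$ for $\sigma\neq0$. The same limit holds at $\sigma=0$, because
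\begin{eqnarray}
f_Z(N\epsilon)\le f_Z(0)\le\left\langle[2\pi\kappa_2^2(g_1^2+g_2^2)]^{-1/2}\right\rangle=\frac1{2\kappa_2}.
\end{eqnarray}
By Eq.~(\ref{tilt}), the rate function of $f$ is $J(\sigma)-\sigma/2-\mu(-\frac12)$. Since $\psi(\nu)=\mu(\nu-\frac12)-\mu(-\frac12)$, this is Eq.~(\ref{ldp}).

Finally, if $D$ has zeros inside the unit circle and none on it, then $\lambda_*=0$ and $\sigma_c=\int\beta^2(\theta)\,d\theta/4\pi$ is finite. For $\sigma\ge\sigma_c$ the supremum in Eq.~(\ref{ldp}) equals $-\mu(0^-)=\ell$, which is Eq.~(\ref{plateau}).

\section{Tails}

For Markovian friction we can obtain $\beta_*$ from the closed form (\ref{closed}). Write Eq.~(\ref{quad}) as
\begin{eqnarray}
z=z(X)\equiv\frac1b\,(\cosh^2h-X)\left(1-\frac{c^2}{X}\right).
\label{zX}
\end{eqnarray}
This function decreases for $X>|c|\cosh h$. Put $X_0=\max(1,|c|\cosh h)$ and $z_0=z(X_0)$. Minimizing the first line of Eq.~(\ref{char}) over $\cos\theta\in[-1,1]$ shows that
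\begin{eqnarray}
z_0=\min_\theta\frac{|D|^2}{P}=\frac{\alpha^2}{\max_\theta\beta^2(\theta)} .
\label{z0}
\end{eqnarray}
For real $z<z_0$ we have $X_+>X_0$ and $0\le X_-<X_+$, so that $u_+>|{\rm Re}\,u_-|$.

The ratio $\rho_-/X_-=(X_+/\cosh^2h-1+z)/(X_+-X_-)$ is locally bounded in this range. Moreover, $|\sinh nu/\sinh u|\le n\,e^{n|{\rm Re}\,u|}$ for $n\ge0$. The term with $u_-$ in Eq.~(\ref{closed}) is therefore $O(N^2e^{2N|{\rm Re}\,u_-|})$, and the term with $u_+$ dominates. Eliminating $z$ from $\rho_+$ by Eq.~(\ref{zX}), we obtain
\begin{eqnarray}
e^{2N(h-u_+)}M^{-2}\to
\frac{(X_+-c^2)(X_+-\cosh^2\eta)}{b\,(X_+-X_-)}\;\frac{\sinh^2(h+u_+)}{\sinh^22u_+},
\label{prefactor}
\end{eqnarray}
uniformly on compact subsets of $z<z_0$.

By Eq.~(\ref{DPM}), the train is stable exactly when $|c|<\cosh h$. In that case $X_+$ decreases from $\cosh^2h$ to $X_0$ as $z$ increases from $0$ to $z_0$. Throughout this range $X_+>c^2$, so the limit (\ref{prefactor}) has the sign of $X_+-\cosh^2\eta$. Recall that the smallest zero of $M^{-2}$, as a polynomial in $z$, is $\alpha^2/\beta_1^2$.

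Suppose first that $|c|\cosh h<\cosh^2\eta$. Then the train is stable. Also $\eta>0$, since $\eta=0$ would imply $|c|=1$. Thus $\cosh^2\eta>X_0$, and the limit (\ref{prefactor}) changes from positive to negative at
\begin{eqnarray}
z(\cosh^2\eta)=1-\frac{c^2}{\cosh^2\eta}<z_0 .
\end{eqnarray}
By uniform convergence, the smallest zero tends to this point. This is the first line of Eq.~(\ref{regimes}). In this regime the largest effective intensity stays above the band of values $\beta(\theta)$, and it produces the linear tails.

Suppose next that the train is stable and $|c|\cosh h\ge\cosh^2\eta$. The limit (\ref{prefactor}) is then positive for all $z<z_0$, so $z_*\ge z_0$. Equations (\ref{edge}) and (\ref{z0}) give the opposite inequality. Hence $z_*=z(|c|\cosh h)$, which is the second line of Eq.~(\ref{regimes}). For $|c|\ge\cosh h$, Sec.~VI gives $z_*=0$.

In all three regimes the limit (\ref{prefactor}) is positive for $z<z_*$, so $\mu=h-u_+$. Differentiating Eq.~(\ref{zX}) gives the expression for $\sigma=\mu'(\lambda)$ in Eq.~(\ref{muM}). In the second regime $X_+-X_-\to0$ as $z\to z_*$, so $\sigma_c=\infty$. In the first and third regimes the two roots remain distinct, with $X_+\to\cosh^2\eta$ and $X_+\to c^2$ respectively. This gives the linear tail and the plateau stated after Eq.~(\ref{regimes}).

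\section{Conclusion}

The single-pulse distribution of Ref.~\cite{P1} is the building block of the work statistics for all time-symmetric cyclic protocols considered here, and the bath only selects the effective intensities. For a periodic train, the largest of these intensities decides whether the rate function has linear tails, is strictly convex, or has a plateau.

Two limits of Eq.~(\ref{closed}) can be compared with earlier work. Without friction, $h=\eta=0$ and the roots of Eq.~(\ref{quad}) are $1$ and $c^2$. Writing $c=\cos\phi$, one finds
\begin{eqnarray}
M^{-2}=1-z\,\frac{\sin^2N\phi}{\sin^2\phi}.
\end{eqnarray}
Only one effective pulse remains, as required by the Bessel law for an isolated oscillator~\cite{DL,Ford}.

The limit $\tau\to0$ with $N\tau=t_s$ and $\alpha=(k_1-1)\tau$ describes a rectangular pulse of stiffness $k_1>0$. Here $u_+/\tau\to\gamma/2$, $u_-^2/\tau^2\to\gamma^2/4-k_1$, and $\rho_-\to\lambda(1+\lambda)(k_1-1)^2/k_1$. Equation (\ref{closed}) becomes
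\begin{eqnarray}
M^{-2}=1-\lambda(1+\lambda)\,\frac{(k_1-1)^2}{k_1}\left[1-S_1^2(t_s)\right],
\end{eqnarray}
where $S_1$ is the normalized equilibrium position correlation for the stiffness $k_1$. The corresponding mean work agrees with Eq.~(44) of Ref.~\cite{P2}.

Unlike the single-pulse formula, the distributions obtained here require Gaussian noise, because the noise acts between the pulses. Equations (\ref{det})--(\ref{density}) place no further restriction on the bath. The long-train results need summable correlations and $P>0$, and so they do not cover nonergodic baths. For a stable train with memory we have proved that $\beta_*$ exists and satisfies Eq.~(\ref{edge}), but we have evaluated it in closed form only for Markovian friction.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX}

We show that $\beta_1$ has a finite limit for a stable train. By Eq.~(\ref{pair}), $\beta_1^2=\chi_1^2/(1+\chi_1)$, where $\chi_1$ is the largest eigenvalue in Eq.~(\ref{KS}). It is therefore enough to show that $\chi_1$ converges.

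Extend the stationary sequence $(x_j,y_j)$ to all integers $j$ and represent it as $\Gamma_\infty^{1/2}g$. Here $g$ is a sequence of independent standard normal pairs, and $\Gamma_\infty^{1/2}$ is the convolution whose symbol is the square root of the spectral density matrix. Then $\chi_1$ is the largest eigenvalue of
\begin{eqnarray}
\mathcal A_N=\Gamma_\infty^{1/2}\,Q\,\Gamma_\infty^{1/2},
\end{eqnarray}
where $Q$, given by Eq.~(\ref{QG}), is extended by zero outside the sites $1,\dots,N$.

The matrices $\mathsf R$ and $\mathsf B$ in $Q$ are Toeplitz matrices with the symbols $\hat R$ and $\alpha/D$. Both symbols are continuous, the second one by stability. The norm of a Toeplitz matrix does not exceed the maximum modulus of its symbol, so $\mathcal A_N$ is bounded uniformly in $N$.

Fix $\epsilon>0$. Approximate the symbols of $\mathsf R$, $\mathsf B$, and $\Gamma_\infty^{1/2}$ uniformly by their Fej\'er sums. This gives a symmetric matrix $\mathcal A_N'$ with $\|\mathcal A_N-\mathcal A_N'\|\le\epsilon$ for all $N$, whose bandwidth does not depend on $N$. Denote its largest eigenvalue by $\chi_1'$.

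Consider all principal submatrices of $\mathcal A_N'$ formed by $n$ consecutive sites, and let $m_n$ be the largest of their eigenvalues. Clearly $m_n\le\chi_1'$. Now add the quadratic forms of all these submatrices and divide by $n$. The result is at most $m_n|g|^2$, because each site belongs to $n$ windows. For $n$ larger than the bandwidth, its matrix is $\mathcal A_N'$ with the $(j,k)$ block multiplied by $1-|j-k|/n$. This matrix differs from $\mathcal A_N'$ by at most $C_\epsilon/n$ in norm, with $C_\epsilon$ independent of $N$ and $n$. Therefore
\begin{eqnarray}
m_n\le\chi_1'\le m_n+\frac{C_\epsilon}{n}.
\end{eqnarray}

For fixed $n$ and sufficiently large $N$, a window can be affected by at most one end of the train. The set of submatrices, and hence $m_n$, is then independent of $N$. It follows that
\begin{eqnarray}
\limsup_{N\to\infty}\chi_1-\liminf_{N\to\infty}\chi_1\le2\epsilon+\frac{C_\epsilon}{n}.
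\end{eqnarray}
Letting $n\to\infty$ and then $\epsilon\to0$ proves the convergence.

\end{document}
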